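# What Is the Effective Depth of a Composition of Gaussian Processes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deep Gaussian process built by composition is a Markov chain in the layer index, and its effective depth is the mixing time of that chain. We study this chain for isotropic kernels and layers of width $m$. An explicit Lyapunov exponent $\lambda$ decides its behaviour. If $\lambda<0$, samples collapse to constants uniformly on bounded sets, at the exact rate $\lambda$. If $\lambda=0$, then for the standard kernels they collapse in probability but not almost surely, with a half-normal limit law. If $\lambda>0$, the values at $N$ inputs converge in total variation at a geometric rate independent of $N$. The effective depth is then of order $\log N$ for differentiable Matérn kernels, and $N^{1/(m+1)+o(1)}$ for the squared exponential kernel. Both orders hold for every width and every $\lambda>0$.

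## 1. Introduction

### 1.1 Background

Damianou and Lawrence (2013) introduced deep Gaussian processes as compositions of independent Gaussian random maps. Duvenaud et al. (2014) noticed that their samples can degenerate as layers are added. Dunlop, Girolami, Stuart and Teckentrup (2018) treated the layers $u_n$ as a Markov chain, and proposed its mixing time as the measure of effective depth. For compositions of width $m$ with the kernel $\sigma^2e^{-r^2/2w^2}$, their Theorem 4 states that

$$\mathbb P\big(|u_n(x)-u_n(x')|\to0\ \text{ for all }x,x'\big)=1\tag{1}$$

when $\sigma^2/w^2<1/m$. Tong and Choi (2021) carried this second moment argument over to other kernels.

The closest work to ours is that of Kozdoba and Mannor (2026). For the squared exponential kernel they found the sharp threshold $\sigma^2/w^2=\frac12e^{-\psi(m/2)}$, where $\psi$ is the digamma function. Below it, each fixed pair of inputs merges almost surely. Above it, the values at $N$ inputs converge in total variation to an exchangeable, non-Gaussian law. These statements exclude the threshold itself and give no rate of convergence above it, so they do not determine the effective depth. Mixing times in depth have been considered for random neural networks by Avelin and Karlsson (2022).

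### 1.2 Our Contribution

There are three main results.

- **Theorem 2** treats collapse for general isotropic kernels. It controls the diameter of the whole image of a bounded set and includes the critical case. For the standard kernels it gives a necessary and sufficient condition for (1).
- **Theorem 5** proves geometric ergodicity when $\lambda>0$, with a rate independent of the number $N$ of inputs. For differentiable Matérn kernels the effective depth is of order $\log N$.
- **Theorem 9** shows that for the squared exponential kernel the effective depth is $N^{1/(m+1)+o(1)}$ throughout the ergodic phase.

Several ingredients come from the theory of random dynamical systems.

- Powers of the two-point distance serve as Lyapunov functions in Baxendale and Stroock (1988).
- Flandoli et al. (2017) obtain synchronization by combining local stability with occasional contraction of large sets.
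- The passage from two-point ergodicity to mixing by a typical realization is due to Dolgopyat et al. (2004); see also Bedrossian et al. (2022).
- Exchangeable limits of iterated processes appear in Curien and Konstantopoulos (2014).

The lower bound in Theorem 9 is a metric entropy count in the manner of Kolmogorov and Tikhomirov (1959). The upper bound rests on an estimate for the covariance matrix of Malliavin (1978), in which mixed finite differences take the place of Hörmander's brackets.

### 1.3 Overview

Section 2 describes the model. Section 3 treats collapse and ergodicity, and Section 4 the squared exponential kernel. Section 5 discusses the results and their limitations. Two propositions are proved in the Appendix.

### 1.4 Notation

We write $|\cdot|$ for the Euclidean norm and $B_r$ for the ball of radius $r$ about $0$ in $\mathbb R^m$. The grid partition of $\mathbb R^m$ into cubes of side $\tau$ is $\mathcal Q_\tau$. The variable $\chi$ is the norm of a standard Gaussian vector in $\mathbb R^m$. The image of a measure $\alpha$ under a map $F$ is $F\alpha$. For a polynomial $P$, $|P|_1$ is the sum of the absolute values of its coefficients.

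Positive constants $c,C$ may change from line to line. They depend on the kernel, on $m$ and on parameters declared fixed, but never on $N$ or $n$.

## 2. The Construction

### 2.1 Layers and Kernels

Let $\xi,\xi_1,\xi_2,\dots:\mathbb R^m\to\mathbb R^m$ be i.i.d. random maps whose components are independent $\mathrm{GP}(0,h(|y-y'|))$ fields. Given a function $u_0$ with values in $\mathbb R^m$, set

$$u_n=F_n\circ u_0,\qquad F_n=\xi_n\circ\dots\circ\xi_1 .$$

The following is assumed throughout.

**Assumptions 1.** (i) The paths of $\xi$ are continuous. (ii) $\sup_{r\ge r_0}h(r)<h(0)$ for every $r_0>0$.

Write $h(|y|)=\int e^{i\omega\cdot y}\nu(d\omega)$, $\sigma^2=h(0)$, $\gamma=N(0,\sigma^2I_m)$ and $g(r)=(2h(0)-2h(r))^{1/2}$. Define

$$\kappa=\int\omega_1^2\,\nu(d\omega)\in(0,\infty],\qquad \lambda=\mathbb E\log(\sqrt\kappa\,\chi)=\tfrac12\big(\log(2\kappa)+\psi(m/2)\big).$$

Since $g(r)^2=2\int(1-\cos r\omega_1)\,d\nu$, we have $c\min(r,1)\le g(r)\le\sqrt\kappa\,r$, and $g(r)/r\to\sqrt\kappa$ as $r\to0$. For two distinct points, the distance $R_n=|F_n(y)-F_n(y')|$ satisfies

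$$R_{n+1}=g(R_n)\chi_{n+1},\tag{2}$$

where the $\chi_n$ are i.i.d. copies of $\chi$.

The ergodic theorems use slightly more.

**Assumptions 2.** (i) $h$ is Hölder continuous. (ii) $\nu$ dominates a positive multiple of Lebesgue measure on some ball.

We say that $h$ has *finite smoothness* if $\nu(d\omega)\ge c(1+|\omega|)^{-p}d\omega$ for some $p>0$.

The squared exponential kernel satisfies both sets of assumptions, with $\kappa=\sigma^2/w^2$. The Matérn kernel of order $\alpha$ satisfies both and has finite smoothness. In its usual normalization, $\kappa=\frac{\alpha}{\alpha-1}\sigma^2/w^2$ for $\alpha>1$, and $\kappa=\infty$ otherwise.

### 2.2 Finitely Many Inputs

For $N\ge2$, let $\mathcal X_N$ be the set of $N$-tuples $z=(z_1,\dots,z_N)$ of distinct points of $\mathbb R^m$. Put $\delta(z)=\min(1,\min_{i\ne j}|z_i-z_j|)$. Then $Z_n=(F_n(z_i))_{i\le N}$ is a Markov chain on $\mathcal X_N$ with transition kernel

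$$\mathsf P(z,\cdot)=N\big(0,K(z)\otimes I_m\big),\qquad K(z)_{ij}=h(|z_i-z_j|).$$

We need eigenvalue bounds of a standard type; compare Wendland (2005, Chapter 12). The proof is in the Appendix.

**Proposition 1.** *Under Assumptions 2, $K(z)\ge(c\,\delta(z)/N)^{2N}$. If $h$ has finite smoothness, then $K(z)\ge c\,\delta(z)^p$.*

## 3. The Role of the Lyapunov Exponent

### 3.1 Collapse

**Theorem 2.** *Let $A\subset\mathbb R^m$ be a fixed bounded set with at least two points, and let $\Delta_n=\operatorname{diam}F_n(A)$.*

1. *If $\lambda<0$, then $n^{-1}\log\Delta_n\to\lambda$ almost surely.*
2. *If $\lambda=0$, then $R_n\to0$ in probability. Suppose also that*
$$\int|\omega|^{2+a}\,\nu(d\omega)<\infty\quad\text{for some }a\in(0,2].\tag{3}$$
*Then $\mathbb P(R_n\to0)=0$, and $n^{-1/2}\log\Delta_n$ converges in law to $-|N(0,v^2)|$, where $v^2=\frac14\psi'(m/2)$.*
3. *If $\lambda>0$, then $\mathbb P(R_n\to0)=0$, and there are $s,\rho\in(0,1)$ such that*
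$$\mathbb E(R_{n+1}^{-s}\mid R_n)\le\rho R_n^{-s}+C.\tag{4}$$

We measure a set by its widths $\mathsf w_A(\theta)=\sup_{y,y'\in A}\theta\cdot(y-y')$. In this subsection $\theta$ is uniform on the unit sphere and independent of the layers. Taking a pair of points that nearly realizes the diameter shows that $\log(\mathsf w_A(\theta)/\operatorname{diam}A)$ is non-positive, with moments bounded uniformly in $A$. The proof of the theorem follows a lemma on the action of one layer.

**Lemma 3** (One layer). *Let $\kappa<\infty$, and let $A$ have diameter $\Delta\in(0,\infty)$. The constants below do not depend on $A$.*

*(a) $\mathbb E\operatorname{diam}\xi(A)\le C\sqrt{1+\Delta}$. Also $\mathbb P(\operatorname{diam}\xi(B_r)\le r')>0$ for all $r,r'>0$.*

*(b) There are a uniform direction $\theta'$ and an independent copy of $\chi$ such that*
$$\mathbb E\big|\mathsf w_{\xi(A)}(\theta)-\sqrt\kappa\,\chi\,\mathsf w_A(\theta')\big|\le C\Delta\,\eta(\Delta),\qquad \eta(\Delta)^2=\int|\omega|^2\min(4,\Delta^2|\omega|^2)\,d\nu .$$

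*(c) Put $W=\log\mathsf w_A(\theta')$ and $X=\log(\sqrt\kappa\chi)$. Under (3), with $b=a/24$,*
$$\log\mathsf w_{\xi(A)}(\theta)=W+X+e,\qquad\|e\|_{L^2}\le C\Delta^b .$$

*Proof.* By stationarity we may assume $0\in A$.

(a) Cover $A$ by $C(1+\Delta)^m$ unit balls, and bound the maximum over these balls using the moment of order $2m$ of $\sup_{B_1}|\xi|$. The second claim holds because a centred Gaussian measure on a separable Banach space charges every ball about the origin.

(b) The mean square derivative $J=D\xi(0)$ has i.i.d. $N(0,\kappa)$ entries. Hence $J^\top\theta=\sqrt\kappa\chi\theta'$, with $\chi,\theta'$ as stated. Let
$$Y(y)=\Delta^{-1}(\xi(\Delta y)-\xi(0))-Jy,\qquad y\in B_1 .$$
The spectral representation gives $\mathbb E|Y^j(y)-Y^j(y')|^2\le\eta(\Delta)^2|y-y'|^2$ for each component. Dudley's bound then gives $\mathbb E\sup|Y|\le C\eta(\Delta)$. Finally, $|\mathsf w_{\xi(A)}(\theta)-\mathsf w_A(J^\top\theta)|\le2\Delta\sup|Y|$.

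(c) Divide the two widths compared in (b) by $\Delta$. Each then has mean at most $C$. Each also dominates the modulus of a centred Gaussian with standard deviation at least $c/(1+\Delta)$, as one sees from two points of $A$ at distance at least $\Delta/2$. Thus $\|e\|_{L^4}\le C\log(2+\Delta)$, which suffices unless $\Delta$ is small.

For small $\Delta$, outside an event of probability $C\eta^{1/3}$ the normalized widths differ by at most $\eta^{2/3}$, and the second is at least $\eta^{1/3}$. In that case $|e|\le2\eta^{1/3}$. Hölder's inequality gives $\|e\|_{L^2}\le C\eta^{1/12}$, and (3) gives $\eta(\Delta)\le C\Delta^{a/2}$. ∎

*Proof of Theorem 2.* Write $A_n=F_n(A)$. When $\kappa<\infty$, Lemma 3(a) and Jensen's inequality give $\sup_n\mathbb E\Delta_n<\infty$.

**Part 1.** Fix $\lambda'\in(\lambda,0)$ and choose $p\in(0,1)$ with $\mathbb Ee^{pX}<e^{p\lambda'}$. The functional $\Phi(A)=\mathbb E_\theta\,\mathsf w_A(\theta)^p$ is comparable to $(\operatorname{diam}A)^p$. By Lemma 3(b),
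$$\mathbb E\Phi(\xi(A))\le\big(\mathbb Ee^{pX}+C\eta(\Delta)^p\big)\Phi(A).$$
Since $\eta(\Delta)\to0$ as $\Delta\to0$, the factor is at most $e^{p\lambda'}$ for $\Delta\le r_0$, say. So $e^{-p\lambda'n}\Phi(A_n)$, stopped when $\Delta_n>r_0$, is a non-negative supermartingale. If $\Delta_0\le r_1$ with $r_1$ small, it is never stopped with probability at least $1/2$. The event $\Omega=\{\limsup n^{-1}\log\Delta_n\le\lambda'\}$ then occurs.

By Lemma 3(a), the conditional probability of $\Omega$ given the first $n$ layers is at least $c(M)>0$ whenever $\Delta_n\le M$. By Fatou's lemma, $\liminf\Delta_n<\infty$ almost surely. Lévy's zero–one law therefore gives $\mathbb P(\Omega)=1$.

For the lower bound, take two points of $A$. Then $R_n\le\Delta_n\to0$, so (2) and the strong law of large numbers give $n^{-1}\log R_n\to\lambda$.

**Part 2: pairs.** Now $X$ has mean zero and variance $v^2$. Since $g(r)\le\sqrt\kappa\min(r,C)$, we have
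$$\log R_n\le C+\min_{j<n}(X_{j+1}+\dots+X_n),\qquad X_j=\log(\sqrt\kappa\chi_j).$$
The minimum has the law of the running minimum of a centred random walk. Hence $R_n\to0$ in probability.

Assume (3) for the rest of Part 2. Then $g(r)\ge\sqrt\kappa r(1-Cr^a)$, and $\mathbb Ee^{aX/2}>1$ by Jensen's inequality. It follows that $\log R_n+R_n^{a/2}$ is a submartingale until $R_n$ exceeds a small $r_0$. The overshoot has bounded mean, because $\mathbb E(\chi\mid\chi>x)\le x+C$. So the stopped submartingale converges to a finite limit, and $R_n$ cannot tend to zero while staying below $r_0$. Applying this from every starting time gives $\mathbb P(R_n\to0)=0$.

**Part 2: the diameter is usually small.** Let $f(x)=x-\min(e^{bx/2},1)$ and $\Psi(A)=\mathbb Ef(W)$. Then $|\Psi(A)-\log\Delta|\le C_1$. The function $f$ is Lipschitz and differs from $x-e^{bx/2}$ by at most $e^x$. For $\Delta\le1$, Lemma 3(c) therefore gives
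$$\mathbb E\Psi(\xi(A))-\Psi(A)=-(\mathbb Ee^{bX/2}-1)\,\mathbb Ee^{bW/2}+O(\Delta^b).$$
Fix any sufficiently small $r_0$. For $\Delta\le r_0$ this drift lies in $[-C\Delta^{b/2},0]$, and the increment has bounded second moment.

Let $\tau$ be the first time that $\Delta_n>r_0$, and put $M_n=\log r_0-C_1-\Psi(A_{n\wedge\tau})$. This is a submartingale, and $M_n\le0$ on $\{\tau\le n\}$. Also $\mathbb EM_n^2\le M_0^2+Cn$, since $\Delta^{b/2}|\log\Delta|$ is bounded on $(0,r_0]$. If the initial set is so small that $M_0\ge1$, the Cauchy–Schwarz inequality gives
$$\mathbb P(\tau>n)\ge\frac{M_0^2}{M_0^2+Cn}\ge\frac1{1+Cn}.$$

Return to the given set $A$. Fix $M$ and let $p_t=\mathbb P(r_0<\Delta_t\le M)$. For $t\le n$, the events
$$\{r_0<\Delta_t\le M,\ \Delta_j\le r_0\text{ for }t<j\le n\}$$
are disjoint. By Lemma 3(a) and the bound just proved, they have probabilities at least $cp_t/(n-t+1)$. Summing over $n\le2n'$ gives $\sum_{t\le n'}p_t\le Cn'/\log n'$. Since $r_0$ may be arbitrarily small, $M$ is arbitrary and $\sup_t\mathbb E\Delta_t<\infty$, we obtain

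$$\frac1n\sum_{t<n}\mathbb E\big(\Delta_t^{b/2}+\Delta_t^{2b}\big)\to0.\tag{5}$$

**Part 2: the limit law.** Fix $\beta\in\mathbb R$. Let $W_t=\log\mathsf w_{A_t}(\theta)$ and $\varphi_t=\mathbb E\cos(\beta W_t/\sqrt n)$. Lemma 3(c) and the inequality $|\cos(x+y)-\cos x|\le|y|(|x|+|y|)$ give
$$\varphi_{t+1}=\Big(1-\frac{\beta^2v^2}{2n}\Big)\varphi_t+O(n^{-3/2})+O\Big(\frac1n\mathbb E\big(\Delta_t^{b/2}+\Delta_t^{2b}\big)\Big).$$
By (5), $\varphi_n\to e^{-\beta^2v^2/2}$. So $|W_n|/\sqrt n$ converges in law to $|N(0,v^2)|$. Both $W_n-\log\Delta_n$ and the positive part of $\log\Delta_n$ are tight, and the claim follows.

**Part 3.** Choose a finite $\kappa'<\kappa$ with $\mathbb E\log(\sqrt{\kappa'}\chi)>0$. Then choose $s\in(0,1)$ with $\rho:=\mathbb E(\sqrt{\kappa'}\chi)^{-s}<1$. Since $g(r)^{-s}\le(\sqrt{\kappa'}r)^{-s}+C$, (2) gives (4). Hence $\sup_n\mathbb ER_n^{-s}<\infty$, and Fatou's lemma gives $\liminf R_n^{-s}<\infty$ almost surely. ∎

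**Remark 4.** Part 1, applied to all balls of integer radius, gives (1) for every $u_0$. It also supplies the uniformity in $n$ needed to pass from a dense set of pairs to all pairs, which is the last step of the argument of Dunlop et al. (2018). For squared exponential and Matérn kernels, (3) holds whenever $\kappa<\infty$. So for these kernels and non-constant $u_0$, *statement (1) holds if and only if $\lambda<0$*. Otherwise the event in (1) has probability zero.

### 3.2 Ergodicity

From now on $\lambda\in(0,\infty]$, Assumptions 2 hold, and $s,\rho$ are as in (4).

**Theorem 5.** *The chain on $\mathcal X_N$ has a unique invariant law $\pi_N$. For all $N\ge2$, $z\in\mathcal X_N$ and $n\ge0$,*
$$\|\mathsf P^n(z,\cdot)-\pi_N\|_{TV}\le\delta(z)^{-s}\exp(C\Lambda_N-cn).$$
*Here $\Lambda_N=\log N$ if $h$ has finite smoothness, and $\Lambda_N=N\log N$ in general.*

The idea is that one layer gives each point a little independent noise, and the later layers amplify it. The next lemma quantifies the amplification. Write
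$$I(\alpha)=\iint(1+|y-y'|^{-s})\,\alpha(dy)\alpha(dy'),\qquad\|\alpha-\beta\|_\tau=\sum_{Q\in\mathcal Q_\tau}|\alpha(Q)-\beta(Q)|.$$

**Lemma 6** (Amplification of noise). *Let $n\ge1$ and $\tau,\epsilon\in(0,1]$.*

*(a) For probability measures $\alpha,\beta$ on $\mathbb R^m$,*
$$\mathbb E\|F_n\alpha-F_n\beta\|_\tau\le C\tau^{-m/2}e^{-cn}I(\alpha+\beta)^{1/4}.$$

*(b) Let $z,z'\in\mathbb R^{mN}$, and let $G$ be standard Gaussian in $\mathbb R^{mN}$. The chains started from $z+\epsilon G$ and $z'+\epsilon G$ can be coupled so that $\max_i|Z_{n,i}-Z'_{n,i}|\le\sqrt m\,\tau$, except with probability $CN\epsilon^{-1}\tau^{-m/2}e^{-cn}$.*

*Proof.* (a) We use Harris' theorem in the following form (Hairer and Mattingly, 2011). Suppose that a Markov kernel satisfies $PV\le\rho V+C$ with $V\ge0$ and $\rho<1$, and that on each sublevel set of $V$ it dominates a fixed non-zero measure. Then $P^n(x,\cdot)$ is within $C(1+V(x))e^{-cn}$ of a unique invariant law in total variation.

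This applies to (2) with $V(r)=r^{-s}$. The drift condition is (4), and on each sublevel set $g$ takes values in a compact subset of $(0,\infty)$. The law of $(F_n(y),F_n(y'))$ is the image of the law of $R_{n-1}$ under a fixed Markov kernel. It is therefore within $C(1+|y-y'|^{-s})e^{-cn}$ of a fixed law.

Put $D_Q=F_n\alpha(Q)-F_n\beta(Q)$. Since $\alpha-\beta$ has total mass zero,
$$\mathbb ED_Q^2=\iint\mathbb P\big(F_n(y)\in Q,\,F_n(y')\in Q\big)\,(\alpha-\beta)(dy)(\alpha-\beta)(dy')\le Ce^{-cn}I(\alpha+\beta).$$
Also $\mathbb E|D_Q|\le2\gamma(Q)$. Take the geometric mean of the two resulting bounds on $\mathbb E|D_Q|$, and use $\sum_Q\gamma(Q)^{1/2}\le C\tau^{-m/2}$.

(b) Use the same layers for both chains. Given $F_n$, the $N$ points of each chain are independent. Their laws are $F_n\alpha_i$ and $F_n\beta_i$, where $\alpha_i,\beta_i$ are Gaussian and $I(\alpha_i+\beta_i)\le C\epsilon^{-s}$. Couple their cubes optimally, independently in $i$, and apply (a). ∎

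*Proof of Theorem 5.* Let $V(z)=1+\sum_{i<j}|z_i-z_j|^{-s}$. By (4), $\mathsf PV\le\rho V+C_1N^2$. Fix $\rho_1\in(\rho,1)$ and put $H=C_1N^2/(\rho_1-\rho)$, so that $\mathsf PV\le\rho_1V$ on $\{V\ge H\}$. By Proposition 1, $K\ge\ell:=e^{-C\Lambda_N}$ on $\{V\le2H\}$.

Let $\phi=\min(1,(2-V/H)_+)$, which is $N^C$-Lipschitz. Split $\mathsf P=\mathsf A+\mathsf B$, where $\mathsf Af=\phi\,\mathsf Pf$. Then $\mathsf BV\le\rho_1V$. If $V(z)\le2H$, Pinsker's inequality for Gaussian laws gives
$$\|\mathsf P(z,\cdot)-\mathsf P(z',\cdot)\|_{TV}\le C\ell^{-1}\|K(z)-K(z')\|_{\rm Frob}.$$
So for $|f|\le1$, the function $\mathsf Af$ is Hölder continuous, with a fixed exponent and with constant $(N/\ell)^C$.

Now let $V(z),V(z')\le2H$ and $|f|\le1$. We use the identity
$$\mathsf P^{2n}f=\mathsf P^n\mathsf B^nf+\sum_{j=0}^{n-1}\mathsf P^{2n-1-j}\mathsf A\mathsf B^jf .$$
At $z$ and at $z'$, the first term is bounded by $\rho_1^n\mathsf P^nV\le CN^2\rho_1^n$. For the other terms, note that the first step from $z$ or $z'$ can be written as $Y+\sqrt\ell\,G$, with $G$ standard Gaussian and independent of $Y$. Apply Lemma 6(b) to the remaining steps, with $\tau=e^{-c'n}$ and $c'$ small, and use the Hölder bound for $\mathsf A\mathsf B^jf$. This gives
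$$|\mathsf P^{2n}f(z)-\mathsf P^{2n}f(z')|\le(N/\ell)^Ce^{-cn}.$$

From arbitrary $z,z'$, run independent copies until the sum of their values of $V$ is at most $2H$. This takes more than $n$ steps with probability at most $\rho_1^n(V(z)+V(z'))$. Hence
$$\|\mathsf P^n(z,\cdot)-\mathsf P^n(z',\cdot)\|_{TV}\le(V(z)+V(z'))(N/\ell)^Ce^{-cn}.$$
Integrating $z'$ against $\mathsf P(z,\cdot)$ shows that $\mathsf P^n(z,\cdot)$ is a Cauchy sequence. Its limit $\pi_N$ is the unique invariant law, and $\pi_N(V)\le CN^2$. Integrating $z'$ against $\pi_N$ completes the proof. ∎

Define the *effective depth* by
$$t_{\rm mix}(z)=\min\{n:\|\mathsf P^n(z,\cdot)-\pi_N\|_{TV}\le1/4\}.$$
Fix $a_0\ge1$. Call $z\in\mathcal X_N$ *regular* if its points lie in $B_{a_0}$ and $\delta(z)\ge N^{-a_0}$. Uniform grids are examples.

**Corollary 7.** *If $h$ has finite smoothness and $0<\lambda<\infty$, then $c\log N\le t_{\rm mix}(z)\le C\log N$ for all large $N$ and all regular $z$.*

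*Proof.* The upper bound follows from Theorem 5. For the lower bound, two of the points lie within $CN^{-1/m}$ of each other. By (2), their distance satisfies $\mathbb ER_n^2\le C(m\kappa)^nN^{-2/m}$, which tends to zero for $n\le c\log N$. Under $\pi_N$, the same distance is below $\epsilon$ with probability at most $C\epsilon^s$. ∎

By uniqueness, the laws $\pi_N$ are exchangeable and consistent. As in Kozdoba and Mannor (2026), de Finetti's theorem gives a random probability measure $\mu$ with $\pi_N=\mathbb E\mu^{\otimes N}$. Invariance shows that $F_n\mu$ has the law of $\mu$ when $F_n$ is independent of $\mu$. Moreover,

$$\mathbb E\mu=\gamma,\qquad\mathbb EI(\mu)<\infty,\qquad\mu(S)\le(\operatorname{diam}S)^{s/2}I(\mu)^{1/2}\quad\text{for all Borel }S.\tag{6}$$

We shall need to know that $\mu$ does not concentrate near any algebraic hypersurface, even one chosen in terms of $\mu$. The proof is in the Appendix.

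**Proposition 8.** *Let $\eta\in(0,1)$. With probability at least $1-C\eta^c$,*
$$\mu(|P|\le\eta^k)\le Ck^C\eta^c$$
*for all $k\ge1$ and all polynomials $P$ of degree at most $k$ with $|P|_1=1$.*

## 4. The Squared Exponential Kernel

**Theorem 9.** *Let $h(r)=\sigma^2e^{-r^2/2w^2}$ with $\sigma^2/w^2>\frac12e^{-\psi(m/2)}$. As $N\to\infty$, uniformly over regular $z\in\mathcal X_N$,*
$$c\,N^{1/(m+1)}\le t_{\rm mix}(z)\le N^{1/(m+1)+o(1)}.$$

After rescaling space we may take $w=1$. Then, with i.i.d. standard Gaussian vectors $\zeta_{t,\alpha}\in\mathbb R^m$,

$$\xi_t(y)=\sigma e^{-|y|^2/2}\sum_{\alpha\in\mathbb N_0^m}\zeta_{t,\alpha}\frac{y^\alpha}{\sqrt{\alpha!}}.\tag{7}$$

The Cameron–Martin norm $\|\cdot\|_{\mathcal H}$ is the $\ell^2$ norm of the coefficients in this expansion. We use three standard facts about it.

- It dominates each $C^j(\mathbb R^m)$ norm, up to a constant.
- Adding $q$ to a layer changes the law of that layer by at most $\|q\|_{\mathcal H}$ in total variation.
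- For a polynomial $P$ and a unit vector $e$,

$$\|e^{-|y|^2/2}P(y)\,e\|_{\mathcal H}\le C\sqrt{(\deg P)!}\;|P|_1.\tag{8}$$

### 4.1 Lower Bound

Let $n=\lfloor c_0N^{1/(m+1)}\rfloor$. By Gaussian tail bounds, the following hold for all $t\le n$ with probability $1-o(1)$:

- $|\zeta_{t,\alpha}|\le n+|\alpha|$ for every $\alpha$;
- on $B_{n^{1/4}}$, the map $\xi_t$ is $n$-Lipschitz and bounded by $n^{1/4}/2$.

On this ball, for $j\ge16n$, the Cauchy–Schwarz inequality gives
$$\sum_{|\alpha|=j}\frac{|y^\alpha|}{\sqrt{\alpha!}}\le(j+1)^{m/2}\frac{|y|^j}{\sqrt{j!}}\le(j+1)^{m/2}n^{-j/4}.$$
Truncate (7) at degree $16n$, and round the coefficients to multiples of $n^{-4n}$. Each layer changes by at most $n^{-3n}$ on the ball, so each $F_n(z_i)$ changes by at most $\eta:=n^{-n}$.

There are at most $Cn^{m+1}$ rounded scalar coefficients, each taking at most $\eta^{-5}$ values. So with probability $1-o(1)$, $Z_n$ lies in a deterministic union of $\eta^{-Cn^{m+1}}$ products of balls of radius $\eta$.

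By (6), with probability $1-o(1)$ every ball of radius $\eta$ has $\mu$-mass at most $\eta^{s/4}$. The same union therefore has $\pi_N$-measure at most $o(1)+\eta^{sN/4-Cn^{m+1}}$. For small $c_0$ this tends to zero, so $\|\mathsf P^n(z,\cdot)-\pi_N\|_{TV}\to1$. ∎

### 4.2 Upper Bound

In Theorem 5, a single layer supplied noise in all $mN$ directions. Here the task is shared among about $N^{1/(m+1)}$ short blocks of layers. Fix $\varepsilon\in(0,1/2)$, let $N$ be large, and set
$$L=\log N,\qquad k=\lceil N^{1/(m+1)}\rceil,\qquad\tau=N^{-\varepsilon},\qquad r=\lceil3/(s\varepsilon)\rceil,$$
$$\varrho=k^{-1}N^{-(m+2)\varepsilon},\qquad T=kN^{(m+7)\varepsilon}.$$

A quantity is *negligible* if it is $O(N^{-A})$ for every $A$, and *moderate* if it is at most $\exp(L^C)$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. All such bounds are uniform over the starting points and times concerned.

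A configuration $z\in\mathcal X_N$ is *good* if its points lie in $B_L$ and $\delta(z)\ge e^{-L^2}$. From a good start, (4) gives

$$\mathbb E|Z_{n,i}-Z_{n,j}|^{-s}\le C\qquad(i\ne j,\ n\ge L^3).\tag{9}$$

Each point has law $\gamma$, so $Z_n$ is then good w.o.p. The same holds for a sample from $\pi_N$.

Layer $t$ is *tame* if both of the following hold:

- $\xi_t$ and its derivatives up to order $r+2$ are bounded by $L$ on $B_{2L}$;
- $\|D\xi_t(Z_{t-1,i})^{-1}\|\le e^{L^2}$ for all $i$.

Each layer is tame w.o.p. This follows from Gaussian tail bounds and from $\mathbb P(\|D\xi(0)^{-1}\|>x)\le C/x$.

An exponent $a>0$ is *admissible* if $\sup_{z\text{ good}}\|\mathsf P^{\lceil N^a\rceil}(z,\cdot)-\pi_N\|_{TV}$ is negligible. By Theorem 5, every $a>1$ is admissible. We shall use one admissible exponent to obtain a smaller one.

Let $t_j=j\lceil L^3\rceil$. A *block* consists of $b=t_r+2$ consecutive layers, and within a block time is counted from its start. A *word* is a sequence $\mathbf Q=(Q_1,\dots,Q_l)$, with $0\le l\le r$, of cubes of $\mathcal Q_\tau$ that meet $B_L$. Writing $a_j$ for the centre of $Q_j$, put
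$$S_{\mathbf Q}=\{i:Z_{t_j,i}\in Q_j\text{ for all }j\le l\},\qquad S^+_{\mathbf Q}=\{i:|Z_{t_j,i}-a_j|\le\sqrt{8mr}\,\tau\text{ for all }j\le l\}.$$

Write $y_i=Z_{b-1,i}$. The block is *interpolating* if, for every word with $|S^+_{\mathbf Q}|\le k^m$ and every $i\in S_{\mathbf Q}^+$, there is a real polynomial $P_i$ with
$$P_i(y_i)=1,\qquad P_i(y_{i'})=0\ \text{ for }i'\in S^+_{\mathbf Q}\setminus\{i\},\qquad\max(\deg P_i,\log|P_i|_1)\le kN^{3\varepsilon}.$$
A configuration is *ready* if it is good and a block started from it is interpolating with probability at least $7/8$.

The proof uses four lemmas. The first shows that the chain becomes ready. The second shows that one block creates noise in a fraction $\varrho$ of any prescribed directions. The third accumulates these directions, and the fourth converts the result into continuity in total variation.

**Lemma 10** (Interpolation). *Let $a$ be admissible and $z$ good. For each $n\ge n_0:=\lceil L^3\rceil+\lceil N^{(1-\varepsilon)a}\rceil$, the configuration $Z_n$ is ready w.o.p.*

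*Proof.* Let $M=\lfloor N^{1-\varepsilon}\rfloor$. By (9), any $M$ of the points form a good element of $\mathcal X_M$ at time $\lceil L^3\rceil$, w.o.p. At time $n$ their law is therefore within a negligible distance of $\pi_M$.

Split the indices into at most $2N^\varepsilon$ groups, each of size less than $M$. Fix a group $A$, an index $i$ and a word $\mathbf Q$, and consider the block starting at time $n$. At negligible cost, we may suppose that the points indexed by $A\cup\{i\}$ start as conditionally independent samples from $\mu$.

Condition on $\mu$, on the layers of the block, and on the points indexed by $A\setminus\{i\}$. This determines $S=(S^+_{\mathbf Q}\cap A)\setminus\{i\}$. Suppose $|S|\le k^m$. By counting dimensions, some polynomial $P$ with $|P|_1=1$, of degree at most $k$ in each variable, vanishes at $y_{i'}$ for all $i'\in S$.

The conditional law of $y_i$ is $F_{b-1}\mu$, which is distributed as $\mu$. Proposition 8, with degree $mk$ and $\eta=e^{-N^\varepsilon/m}$, gives $|P(y_i)|\ge e^{-kN^\varepsilon}$ w.o.p.

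There are at most $N^C$ triples $(A,i,\mathbf Q)$, so this holds for all of them w.o.p. Multiplying the polynomials $P/P(y_i)$ over the groups gives $P_i$. Thus the block is interpolating w.o.p. Markov's inequality, applied to the conditional probability of failure given $Z_n$, finishes the proof. ∎

Let $\mathcal H_T$ be the space of vector fields spanned by the terms of (7) with $|\alpha|\le T$. For a block started at $z$, define $\mathcal A:\mathcal H_T\to\mathbb R^{mN}$ by
$$(\mathcal Ap)_i=DF_b(z_i)^{-1}\,p(F_{b-1}(z_i)).$$
This is the first order effect of adding $p$ to the last layer, pulled back to the start of the block.

**Lemma 11** (One block). *Let $z$ be ready and let $W\subset\mathbb R^{mN}$ be a non-zero subspace. With probability at least $c$, there is a subspace $W'\subset W$ with $\dim W'\ge\varrho\dim W$ on which $|\mathcal A^\top x|\ge e^{-T}|x|$.*

*Proof.* **Step 1: selecting points.** In a basis matrix of $W$, choose $\dim W$ rows whose determinant has the largest modulus. By Cramer's rule, $W$ has a basis that equals the identity in these rows and has all entries bounded by $1$.

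Each row corresponds to a point and to a coordinate vector of $\mathbb R^m$. Keep the chosen rows with the most frequent coordinate vector, say $e$. We obtain an index set $\mathcal J$ with $|\mathcal J|\ge\dim W/m$, and vectors $x^{(i)}\in W$ with entries bounded by $1$, such that
$$x^{(i)}_{i'}\cdot e=\delta_{ii'}\qquad(i,i'\in\mathcal J).$$

By (9) and the Markov property, the probability that some pair is within $2\sqrt{8mr}\,\tau$ at all of the times $t_1,\dots,t_r$ is at most $N^2(C\tau^s)^r+o(1)=o(1)$. So with probability at least $3/4$, there is no such pair, all layers are tame, and the block is interpolating. Consider this event.

Words of length $r$ have $|S^+_{\mathbf Q}|\le1$. For each $i$, let $\mathbf Q(i)$ be the shortest word with $i\in S_{\mathbf Q}$ and $|S^+_{\mathbf Q}|\le k^m$. It has positive length, since $k^m<N$.

Each index belongs to at most $C$ of the sets $S^+_{\mathbf Q}$. Hence at most $CN/k^m\le Ck$ words have $|S^+_{\mathbf Q}|>k^m$. Every $\mathbf Q(i)$ extends one of these by a single cube, so there are at most $Ck(L/\tau)^m\le kN^{(m+1)\varepsilon}$ distinct words $\mathbf Q(i)$. It follows that at least half of the indices $i\in\mathcal J$ satisfy

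$$|\mathcal J\cap S_{\mathbf Q(i)}|\ge\frac{|\mathcal J|}{2kN^{(m+1)\varepsilon}}\ge2^r\varrho\dim W.\tag{10}$$

By averaging, there is a deterministic $i_*\in\mathcal J$ and an event $\Omega$ of probability at least $3/8$ on which all the above properties hold, with (10) for $i=i_*$.

**Step 2: perturbing the layers.** Put $k'=\lceil kN^{6\varepsilon}\rceil$, $U=k'\tau^2/(16L^2)$ and $\eta=e^{-k'L^2}$. For $j\le r$, let $Q_j$ be the cube containing $Z_{t_j,i_*}$, let $a_j$ be its centre, and set
$$q_j(y)=e^{-|y|^2/2}\Big(1-\frac{|y-a_j|^2}{16L^2}\Big)^{k'}e .$$
If $Z_{t_j,i_*}\notin B_L$, which does not happen on $\Omega$, set $q_j=0$ instead. On $\Omega$, the following hold for $y\in B_{2L}$:

- $q_j$ and its derivatives up to order $r+2$ are moderate;
- $|q_j(y)|\ge e^{-mU}$ if $y\in Q_j$;
- $q_j$ and those derivatives are at most $e^{-4mrU}$ if $|y-a_j|>\sqrt{8mr}\,\tau$.

For $\theta\in[0,\eta]^r$, let $\xi^\theta$ be the block in which $\theta_jq_j$ is added to layer $t_j+1$, for each $j$. The $q_j$ are always computed from the unperturbed block, and each depends only on layers preceding the one it perturbs. By (8), $\eta\|q_j\|_{\mathcal H}$ is negligible. Comparing conditional laws one layer at a time shows that, for each fixed $\theta$, the law of $\xi^\theta$ is within a negligible distance of the law of the original block.

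**Step 3: a mixed derivative.** Work on $\Omega$. Let $\mathbf Q=\mathbf Q(i_*)$ have length $l$, and put $\mathcal J'=\mathcal J\cap S_{\mathbf Q}$. Set $\theta_j=0$ for $j>l$, and write $\partial=\partial_{\theta_1}\cdots\partial_{\theta_l}$. For the perturbed block,
$$(\mathcal A^\theta p)_i=\Gamma_i(\theta)\,p(y_i(\theta)),\qquad y_i(\theta)=F^\theta_{b-1}(z_i),\quad\Gamma_i(\theta)=DF_b^\theta(z_i)^{-1}.$$
The block consists of $O(L^3)$ tame layers, and $1/\eta$ exceeds every moderate quantity. So the perturbed trajectories stay in $B_{2L}$. By the chain rule, $y_i$, $\Gamma_i$ and their derivatives up to order $r+1$ are moderate on $[0,\eta]^l$.

For $i\in\mathcal J'$, the vector $v_{ij}=\partial_{\theta_j}y_i(0)$ is a product of Jacobians applied to $q_j(Z_{t_j,i})$. Hence $|v_{ij}|\ge e^{-2mU}$. Choose a unit vector $u_i$ with $|u_i\cdot v_{ij}|\ge c|v_{ij}|$ for all $j\le l$; a random direction does this with positive probability. Define
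$$p_i(y)=e^{(|y_i|^2-|y|^2)/2}\,P_i(y)^{l+1}\,\frac{(u_i\cdot(y-y_i))^l}{l!\,\prod_{j\le l}u_i\cdot v_{ij}}\;\Gamma_i(0)^{-1}e .$$
Then $p_i\in\mathcal H_T$. Since $kN^{3\varepsilon}L=o(U)$, (8) gives $\|p_i\|_{\mathcal H}\le e^{3mrU}$.

We evaluate $\partial(\mathcal A^\theta p_i)_{i'}$ at $\theta=0$ in three cases.

- *$i'=i$.* All derivatives of $p_i$ of order less than $l$ vanish at $y_i$. The value is therefore $\Gamma_i(0)\,D^lp_i(y_i)[v_{i1},\dots,v_{il}]=e$.
- *$i'\in S^+_{\mathbf Q}\setminus\{i\}$.* All derivatives of $p_i$ of order at most $l$ vanish at $y_{i'}$, so the value is $0$.
- *$i'\notin S^+_{\mathbf Q}$.* For some $j\le l$ we have $|Z_{t_j,i'}-a_j|>\sqrt{8mr}\,\tau$. Every term produced by the chain rule contains $q_j$ or one of its derivatives at $Z_{t_j,i'}$, because we differentiate in $\theta_j$. The value is at most a moderate multiple of $e^{-4mrU}e^{3mrU}$.

**Step 4: singular values.** Let $Y(\theta)$ be the matrix with entries $\langle x^{(i')},\mathcal A^\theta p_i\rangle$, for $i',i\in\mathcal J'$. By Step 3, $\partial Y(0)=\mathrm{Id}+o(1)$ in operator norm, and the derivatives of $Y$ of order $l+1$ are at most $e^{4mrU}$. Since $\eta e^{4mrU}\to0$,
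$$\sum_{\theta\in\{0,\eta\}^l}\pm Y(\theta)=\int_{[0,\eta]^l}\partial Y\,d\theta=\eta^l(\mathrm{Id}+o(1)).$$
Some $Y(\theta)$ in this sum must have at least $2^{-l}|\mathcal J'|$ singular values of size at least $2^{-l-1}\eta^l$. Otherwise the sum would lie within $\eta^l/2$ of a singular matrix.

Now use (10), the bounds on $x^{(i)}$ and $p_i$, and $k'L^2=o(T)$. They show that $(\mathcal A^\theta)^\top$, restricted to $W$, has at least $\varrho\dim W$ singular values of size at least $e^{-T}$.

Thus on $\Omega$ the required property holds for at least one of the $2^r$ blocks $\xi^\theta$ with $\theta\in\{0,\eta\}^r$. By Step 2, its probability for the original block is at least $\frac38\,2^{-r}-o(1)$. ∎

In the next two lemmas, $a$ is admissible, $z$ is good, and
$$n=n_0+b\lceil L^2/\varrho\rceil,\qquad\Theta=(n+T)L^2 .$$
Let $\zeta\in\mathbb R^d$ collect the coefficients $\zeta_{t,\alpha}$ with $t\le n$ and $|\alpha|\le T$. Then $N\le d\le N^C$.

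**Lemma 12** (Many blocks). *W.o.p., the derivative $\mathcal D$ of $Z_n$ with respect to $\zeta$ satisfies $\mathcal D\mathcal D^\top\ge e^{-\Theta}$.*

*Proof.* Divide the layers after time $n_0$ into blocks. W.o.p., all their layers are tame and, by Lemma 10, all their starting configurations are ready. We stop the procedure below at the first failure of either property.

Let $D_\beta$ be the Jacobian of the $N$-point map from time $n_0$ to the start of block $\beta$. Let $D$ be the Jacobian from time $n_0$ to time $n$. Put $M_\beta=D_\beta^{-1}\mathcal A_\beta\mathcal A_\beta^\top D_\beta^{-\top}$. Differentiating only in the last layer of each block gives
$$\mathcal D\mathcal D^\top\ge D\Big(\sum_\beta M_\beta\Big)D^\top .$$
Since $(n-n_0)L^2=o(T)$, the norms of $D^{\pm1}$, $D_\beta^{\pm1}$ and $\mathcal A_\beta$ are at most $e^{T/4}$. In particular, $\|\sum_\beta M_\beta\|\le e^{2T}/2$.

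Given a subspace $W$ determined before block $\beta$, apply Lemma 11 to $D_\beta^{-\top}W$. With conditional probability at least $c$, the form $M_\beta$ is at least $e^{-3T}$ on a subspace of $W$ of dimension at least $\varrho\dim W$. Call this a *success*.

We proceed in stages. At the start of a stage, let $M$ be the sum of the $M_\beta$ so far, and let $x\le1$ be the current threshold. Initially $M=0$ and $x=1$. Let $W_0$ be the span of the eigenvectors of $M$ with eigenvalue below $x$, and put $j=\dim W_0$.

During the stage, let $M'$ be the sum of the new $M_\beta$, and let $G$ be its compression to $W_0$. At each block, take $W$ to be the span of the eigenvectors of $G$ with eigenvalue below $e^{-5T}$. End the stage as soon as $\dim W\le j/2$.

At a success, $M_\beta\ge e^T(e^{-5T}+G)$ as forms on a subspace of dimension at least $\varrho j/2$. By the min–max principle, $\log\det(e^{-5T}+G)$ then increases by at least $T\varrho j/2$. This quantity never decreases and lies in $[-5Tj,2Tj]$. So a stage contains at most $14/\varrho$ successes.

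At the end of the stage, $M'\ge e^{-5T}$ on a subspace $W_1\subset W_0$ of dimension at least $j/2$. Consider a unit vector $u+u'$ with $u\in W_0^\perp$ and $u'\in W_1$. If $|u|\ge e^{-4T}$, the form $M$ is at least $xe^{-8T}$ on it. Otherwise,
$$|M'^{1/2}(u+u')|\ge\tfrac12e^{-5T/2}-e^{-3T}\ge e^{-4T}.$$
Hence $M+M'$ has at most $j/2$ eigenvalues below $xe^{-8T}$, which we take as the new threshold.

After at most $CL$ stages, and so at most $CL/\varrho$ successes, we have $\sum M_\beta\ge e^{-CTL}$. There are at least $L^2/\varrho$ blocks, so comparison with a binomial variable shows that the procedure finishes w.o.p. Finally, $TL=o(\Theta)$. ∎

**Lemma 13** (Continuity). *If $|z'-z|\le e^{-7\Theta}$, then $\|\mathsf P^n(z,\cdot)-\mathsf P^n(z',\cdot)\|_{TV}$ is negligible.*

*Proof.* Let $\Psi(z',v)$ be the state at time $n$ when the chain starts at $z'$ and $\zeta$ is replaced by $\zeta+v$. W.o.p., all $n$ layers are tame and the conclusion of Lemma 12 holds. On this event, for $|z'-z|,|v|\le e^{-\Theta}$, the trajectories stay in $B_{2L}$. The first two derivatives of $\Psi$ are then bounded by $N^C(CL)^{Cn}\le e^\Theta$.

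Let $G$ be an independent standard Gaussian vector in $\mathbb R^d$, and take $v=e^{-4\Theta}G$. This changes the law of the layers negligibly. Write $G=G'+G''$ with $G'\in(\ker\mathcal D)^\perp$ and $G''\in\ker\mathcal D$. Both have norm at most $d$ w.o.p.

Condition on the layers and on $G''$. Let $\mathcal D^+$ be the inverse of $\mathcal D$ on $(\ker\mathcal D)^\perp$, so that $\|\mathcal D^+\|\le e^\Theta$. Put
$$\Xi(G')=e^{4\Theta}\,\mathcal D^+\big(\Psi(z',v)-\Psi(z,0)\big).$$
By Taylor's formula, $\Xi$ is within $Ce^{-\Theta}$ of the identity in the $C^1$ norm on $\{|G'|\le d\}$. It is therefore injective there. By the change of variables formula, the law of $\Xi(G')$ is within a negligible distance of the standard Gaussian law.

The affine bijection relating $\Xi$ to $\Psi$ does not depend on $z'$. Comparing the given $z'$ with the case $z'=z$ proves the lemma. ∎

*Proof of the upper bound in Theorem 9.* Let $a$ be admissible, let $z,z'$ be good, and put $\epsilon=e^{-8\Theta}$. By Lemma 13, adding Gaussian noise $\epsilon G$ to either starting point changes the law at times $n$ and later negligibly.

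Apply Lemma 6(b), with cubes of side $\epsilon$, over $n'=\lceil C\Theta\rceil\ge n$ layers. For $C$ large, the two chains are within $e^{-7\Theta}$ of each other at time $n'$ w.o.p. They are also good w.o.p. A second use of Lemma 13 shows that
$$\|\mathsf P^{n'+n}(z,\cdot)-\mathsf P^{n'+n}(z',\cdot)\|_{TV}$$
is negligible. Integrating $z'$ against $\pi_N$, we conclude that every exponent greater than
$$\max\Big\{(1-\varepsilon)a,\ \frac1{m+1}+(m+7)\varepsilon\Big\}$$
is admissible.

Admissibility does not depend on $\varepsilon$. Iterating finitely many times shows that every exponent above $\frac1{m+1}+(m+7)\varepsilon$ is admissible, and $\varepsilon$ is arbitrary. Regular configurations are good for large $N$. ∎

## 5. Conclusions and Discussion

### 5.1 Comparison of Kernels

Away from criticality, whether the process collapses depends on the kernel only through $\kappa$. The effective depth depends on more. A Matérn kernel and a squared exponential kernel with the same exponent $\lambda>0$ both give geometric rates independent of $N$. Yet on $N$ regular inputs the first mixes in order $\log N$ layers, while the second needs $N^{1/(m+1)+o(1)}$.

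The proofs explain the difference. At the accuracy relevant to depth $n$, a squared exponential layer has about $n^m$ parameters. The $n$ layers together must supply about $N$ of them.

### 5.2 Summary and Future Work

We have characterized collapse for the standard isotropic kernels, including at the threshold. We have also found the effective depth for the two most common kernel families throughout the ergodic phase.

Several questions remain. We do not identify the factor $N^{o(1)}$ in Theorem 9, and we do not prove a cutoff. At $\lambda=0$, the statement about diameters uses (3). The lower bound in Theorem 9 detects structure at very fine scales, so it does not imply slow mixing in weaker metrics. Finally, all the results concern the prior, and they do not determine how many layers a given data set can inform.

## Appendix

*Proof of Proposition 1.* Write $\delta=\delta(z)$. For $x\in\mathbb R^N$, let $S(\omega)=\sum_jx_je^{i\omega\cdot z_j}$, so that $x^\top Kx=\int|S|^2d\nu$.

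Suppose that $\nu\ge c\,d\omega$ on $\omega_0+B_{2b}$, with $b\le1$. Let $\varphi(y)$ be the average of $e^{i\omega\cdot y}$ over $\omega\in\omega_0+B_b$. For $j\ge2$, take $\omega_j$ parallel to $z_1-z_j$ with $\omega_j\cdot(z_1-z_j)=b\delta/N$. Then $|\omega_j|\le b/N$. The function
$$f(y)=\varphi(y-z_1)\prod_{j\ge2}\frac{1-e^{i\omega_j\cdot(y-z_j)}}{1-e^{ib\delta/N}}$$
equals $1$ at $z_1$ and $0$ at the other points. It has the form $\int e^{i\omega\cdot y}\hat f(\omega)d\omega$, where $\hat f$ is supported in $\omega_0+B_{2b}$ and $|\hat f|\le C(4N/(b\delta))^{N-1}$. Therefore
$$x_1^2=\Big|\int S\hat f\,d\omega\Big|^2\le C\Big(\frac{4N}{b\delta}\Big)^{2N-2}x^\top Kx .$$
The same bound holds for every coordinate, and summing gives the first claim.

For the second, take a smooth $\varphi$ supported in the open unit ball, with $\varphi(0)=1$. Its Fourier transform decays faster than any power, so
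$$|x|^2=\sum_{j,j'}x_jx_{j'}\varphi\Big(\frac{z_j-z_{j'}}\delta\Big)\le C\int\frac{\delta^m|S|^2\,d\omega}{(1+\delta|\omega|)^p}\le C\delta^{-p}\,x^\top Kx.\qquad∎$$

*Proof of Proposition 8.* We first treat graphs of polynomials of bounded degree, then algebraic hypersurfaces, and finally sublevel sets. The scales $r$ and $\eta$ may be assumed small.

**Step 1: slabs.** Let $j\ge1$ be an integer. A *slab* in a cube $Q\in\mathcal Q_r$ is a set
$$\{x\in Q:|x_i-f(x)|\le r^j\},$$
where $f$ is a real polynomial of degree at most $4j$ that does not involve $x_i$ and is bounded by $1/r$ on $Q$. We claim that $j$ can be chosen so that, with probability at least $1-Cr^c$,

$$\mu(A)\le Cr^c\quad\text{for every union $A$ of slabs, at most one in each cube.}\tag{11}$$

Let $q$ be an integer, to be chosen after $j$. Put $\delta=r^{1/(4q)}$, $\beta=\delta^{s/8}$ and $n=\lceil C_0\log(1/r)\rceil$. Realize $\mu$ as $F_n\mu'$, where $\mu'$ is a copy of $\mu$ independent of the layers.

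For $Q'\in\mathcal Q_\delta$ with $\mu'(Q')>0$, apply Lemma 6(a) to $\mu'(\cdot\mid Q')$ and $\mu'$. Their sum has energy at most $4I(\mu')/\mu'(Q')^2$. Using (6) and the Cauchy–Schwarz inequality,
$$\mathbb E\sum_{Q'\in\mathcal Q_\delta}\sum_{Q\in\mathcal Q_r}\big|\mu'(Q'\cap F_n^{-1}Q)-\mu'(Q')\mu(Q)\big|\le Cr^{-m/2}e^{-cn}\sum_{Q'}\gamma(Q')^{1/2}\le r^{m+3}.$$
The last inequality holds for a choice of $C_0$ that is independent of $j$ and $q$.

Call $Q\in\mathcal Q_r$ *heavy* if it meets $B_{1/r}$ and $\mu(Q)\ge r^{m+1}$. The other cubes have expected total mass at most $Cr^{1/2}$, because $\min(\mu(Q),r^{m+1})\le(\mu(Q)r^{m+1})^{1/2}$. So with probability at least $1-Cr^c$, the following all hold:

- $\mu'(Q')\le\beta^2$ for all $Q'$, by (6);
- $\mu'(Q'\cap F_n^{-1}Q)\le\mu'(Q')\mu(Q)+r^{m+2}$ for all $Q,Q'$;
- the cubes that are not heavy have total mass at most $r^{1/4}\le\beta$.

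Suppose in addition that $\mu(A)\ge2\beta$ for some union $A$ as in (11). Then some slab $S$, in a heavy cube $Q$, has $\mu(S)\ge\beta\mu(Q)$. Any ball of radius $\delta$ carries at most $3^m(\beta^2+r)\mu(Q)$ of the $\mu'$-mass of $F_n^{-1}S$. Choosing $q$ points one at a time, we obtain

$$\mu'^{\otimes q}\big\{x:\delta(x)\ge\delta,\ F_n(x_1),\dots,F_n(x_q)\in S\big\}\ge\big(\beta\mu(Q)/2\big)^q\ge r^{(m+2)q}.\tag{12}$$

It remains to show that (12) is unlikely. Fix $x\in\mathcal X_q$ with $\delta(x)\ge\delta$. By Proposition 1, $r\le K(x)\le q\sigma^2$. The law of $(\xi_1(x_i))_{i\le q}$ is therefore at most $r^{-mq}\alpha^{\otimes q}$, where $\alpha=N(0,q\sigma^2I_m)$.

Let $F'=\xi_n\circ\dots\circ\xi_2$ and $t=m-\frac12$. Since $\mathbb E\chi^{-t}<\infty$, (2) shows that the energy
$$\iint|F'(y)-F'(y')|^{-t}\,\alpha(dy)\alpha(dy')$$
has mean at most $C^n$. It is thus at most $r^{-C_1}$ on an event $\Omega$ that depends only on $F'$ and has probability at least $1-r$. Here $C_1$ is independent of $j$ and $q$.

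The polynomials defining slabs lie in a space of bounded dimension. Taking an $r^j$-net in each cube that meets $B_{1/r}$ gives a family of at most $r^{-C_j}$ slabs of doubled thickness, such that every slab in these cubes lies in a member of the family.

By equivalence of norms, each defining polynomial is $O(r^{-2})$-Lipschitz on its cube. So a doubled slab meets $O(r^{-2-j(m-1)})$ cubes of side $r^j$. By the Cauchy–Schwarz inequality, on $\Omega$ its $F'\alpha$-mass is
$$O\Big(\big(r^{-2-j(m-1)}\,r^{jt}\,r^{-C_1}\big)^{1/2}\Big)=O\big(r^{j/4-1-C_1/2}\big).$$
Fix $j$ so that this is at most $r^{2m+4}$ for small $r$, and then fix $q\ge\max(C_j,2)$. The probability that $\Omega$ occurs and all the points $F_n(x_i)$ lie in one member of the family is at most
$$r^{-C_j}\,r^{-mq}\,r^{(2m+4)q}\le r^{(m+3)q}.$$
Integrate over $x$ and apply Markov's inequality. The probability that (12) holds for some slab in a cube meeting $B_{1/r}$ is at most $r+r^q$. This proves (11).

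**Step 2: hypersurfaces.** Let $\mathcal Z(P)\subset\mathbb C^m$ be the complex zero set of $P$. We prove the following by induction on $i\le m$. With probability at least $1-C\eta^c$,

$$\mu\{x:\operatorname{dist}(x,\mathcal Z(P))\le\eta\}\le Ck^C\eta^c\tag{13}$$

for all $k$ and all non-zero polynomials $P$ in $x_1,\dots,x_i$ of degree at most $k$. For $i=0$ the zero set is empty.

For the inductive step, we may assume that $P$ is square-free and involves $x_i$. Write $x'=(x_1,\dots,x_{i-1})$. Choose $b_0\in[0,1]$ and $b_1\in[2,3]$ so that $P(x',b_0)$ and $P(x',b_1)$ are non-zero polynomials. Let $\tilde P(x')$ be their product, multiplied by the leading coefficient and the discriminant of $P$ with respect to $x_i$. Then $\tilde P\ne0$ and $\deg\tilde P\le5k^2$.

Define $r$ by $\eta=r^{j+3}$. The $2\sqrt r$-neighbourhood of $\mathcal Z(\tilde P)$ is controlled by the inductive hypothesis. The complement of $B_{r^{-1/5}}$ is controlled by $\mathbb E\mu=\gamma$. Consider a cube $Q\in\mathcal Q_r$ containing a point $x$ that lies in neither of these sets. On the complex ball of radius $2\sqrt r$ about $x'$, the roots of $P$ in the variable $x_i$ form at most $k$ holomorphic functions. Each of them omits the values $b_0$ and $b_1$.

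We use Schottky's theorem in the form given by Ahlfors (1938): if $f$ is holomorphic in the unit disc and omits $0$ and $1$, then
$$\log|f(u)|\le\frac{1+|u|}{1-|u|}\big(7+\log^+|f(0)|\big).$$
Suppose the graph of a root comes within $\eta$ of $Q$. Then that root has modulus at most $2r^{-1/5}$ at some point within $Cr$ of $x'$. Normalize the omitted values to $0$ and $1$, and apply the theorem on complex lines through this point, with $|u|\le3/5$. It bounds the root by $Cr^{-4/5}$ on the ball of radius $\sqrt r$ about $x'$.

By Cauchy's estimates, within distance $Cr$ of $x'$ the root is $r^{-2}$-Lipschitz. There it also differs from its Taylor polynomial of degree $4j$ by at most $r^j/2$. The points of $Q$ within $\eta$ of its graph therefore lie in the slab defined by the real part of that polynomial.

The remaining part of the set in (13) is thus covered by $k$ unions of the kind in (11). This completes the induction.

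**Step 3: sublevel sets.** Let $\deg P\le k$ and $|P|_1=1$. By Cauchy's estimates, there is a point $y$ of the unit torus in $\mathbb C^m$ with $|P(y)|\ge(k+1)^{-m}\ge2^{-mk}$.

Suppose that $|x|\le1/\eta$ and $\operatorname{dist}(x,\mathcal Z(P))>\eta$. Factoring $P$ on the complex line through $x$ and $y$ gives
$$|P(y)|\le|P(x)|\,(1+|y-x|/\eta)^k .$$
Hence $|P(x)|\ge(c\eta^2)^k>\eta^{3k}$. Together with (13) and $\mathbb E\mu=\gamma$, this proves the proposition with $\eta^3$ in place of $\eta$. ∎
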